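\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\er}{\mathrm{e}}
\newcommand{\dr}{\,\mathrm{d}}
\newcommand{\T}{\mathrm{T}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\spec}{\operatorname{spec}}
\newcommand{\diag}{\operatorname{diag}}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\epsilon}{\varepsilon}

\title{Real eigenvalues of a Dirac operator pencil\\ with a one-gap potential: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Elton, Levitin and Polterovich found the asymptotic density of the real coupling constants for which a one-dimensional Dirac operator with a one-gap potential has a zero mode. The density depends on whether a certain ratio of integrals of the potential is rational. We give a short, self-contained proof of their theorem and of the underlying result on zeros of perturbed trigonometric functions. The analysis of the differential equation is reduced to one integration by parts, and that of the perturbation to compactness of the circle. The original assumption that the potential has bounded variation is not needed.
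\end{abstract}

\section{Introduction and main results}

\subsection{Statement of the problem}

Fix $k>0$, and let $V\in L^2(\R)$ be real valued and compactly supported. For $\gamma\in\C$ consider the Dirac operator
\[
\T_{\gamma V}=\begin{pmatrix}\gamma V+k&-\nabla\\ \nabla&\gamma V-k\end{pmatrix},
\qquad \nabla=\frac{\mathrm d}{\mathrm dx},
\]
acting in $L^2(\R;\C^2)$ with domain $H^1(\R;\C^2)$. The spectrum of the pencil $\T_0+\gamma V$ is
\[
\Sigma_V=\{\gamma\in\C:0\in\spec(\T_{\gamma V})\}.
\]
Its real points are the coupling constants at which a graphene waveguide with profile $V$ carries a confined zero mode; see \cite{HRP}.

Elton, Levitin and Polterovich \cite{ELP} obtained general bounds for the number of these points and, as their central result, the exact asymptotics for potentials with one gap. Our purpose is to give a simpler proof of the latter.

\subsection{One-gap potentials}

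We say that $V$ has \emph{one gap} if there are $a_1<b_1<a_2<b_2$ such that $V\ne0$ almost everywhere on $[a_1,b_1]\cup[a_2,b_2]$ and $V=0$ almost everywhere off this set. The definition in \cite{ELP} requires, in addition, that $V$ be of bounded variation. Put
\[
v_j=\int_{a_j}^{b_j}V(x)\dr x,\qquad
\alpha=\tanh(k(a_2-b_1)),\qquad
\beta=\left|\frac{v_1-v_2}{v_1+v_2}\right|,
\]
the last quantity being defined when $v_1+v_2\neq0$.

The following notation makes sense for any $0\le\alpha<1$ and $\beta\ge0$. For $\alpha\beta>1$ let
\begin{equation}\label{eq:nu}
\nu_{\alpha,\beta}=\frac2\pi\left[\beta\arcsin\frac{\sqrt{\alpha^2\beta^2-1}}{\sqrt{\beta^2-1}}
+\arcsin\frac{\sqrt{1-\alpha^2}}{\alpha\sqrt{\beta^2-1}}\right].
\end{equation}
A positive rational $\beta$ is written as $p_\beta/q_\beta$, where we take the fraction in lowest terms and double both entries if they have opposite parity. Define
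\[
A(\alpha,\beta)=
\begin{cases}
1&\text{if $\alpha\beta<1$,}\\
\nu_{\alpha,\beta}&\text{if $\alpha\beta>1$, $\beta\notin\Q$,}\\[2pt]
\dfrac1{q_\beta}\left(4\left\lfloor\dfrac{p_\beta+q_\beta\nu_{\alpha,\beta}}4\right\rfloor-p_\beta+2\right)&\text{if $\alpha\beta>1$, $\beta\in\Q$.}
\end{cases}
\]
Call $(\alpha,\beta)$ \emph{admissible} if it falls under one of these three cases and, in the third case, $p_\beta+q_\beta\nu_{\alpha,\beta}\notin4\Z$.

\begin{theorem}\label{thm:main}
Suppose that $V$ has one gap, $v_1+v_2\ne0$ and $(\alpha,\beta)$ is admissible. Then, as $R\to\infty$,
\[
\#(\Sigma_V\cap[0,R])=\#(\Sigma_V\cap[-R,0])=\frac1\pi\,A(\alpha,\beta)\,|v_1+v_2|\,R+o(R).
\]
\end{theorem}

For potentials of bounded variation this is \cite[Theorem 1.13]{ELP}.

\subsection{Zeros of trigonometric functions}

As in \cite{ELP}, the constant $A(\alpha,\beta)$ comes from the equation
\begin{equation}\label{eq:trig}
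\cos x+\alpha\cos(\beta x)+\phi(x)=0.
\end{equation}
We also reprove the corresponding result, \cite[Theorem 1.15]{ELP}.

\begin{theorem}\label{thm:trig}
Let $0\le\alpha<1$ and $\beta\ge0$ form an admissible pair. Let $\phi\in C^2(\R)$ be real valued, with $\phi(x),\phi'(x),\phi''(x)\to0$ as $x\to+\infty$, and assume that the solution set of \eqref{eq:trig} is discrete. Then the number of solutions in $[0,R]$ is
\[
\frac1\pi\,A(\alpha,\beta)\,R+o(R),\qquad R\to\infty.
\]
\end{theorem}

In both theorems the proof gives the remainder $O(1)$ when $\alpha\beta<1$ or $\beta\in\Q$.

\subsection{Discussion}

The only earlier proof of these theorems known to us is the original one. It has two long parts, and we replace both.

The first is the reduction of Theorem \ref{thm:main} to Theorem \ref{thm:trig}. In \cite[Sections 3.4--3.6 and 4.3]{ELP} this uses the non-linear Pr\"ufer equation. The support of $V$ is decomposed according to the size and sign of $V$, oscillatory integrals are estimated period by period, and two $\gamma$-derivatives are then estimated separately. We keep the linear system instead. One integration by parts gives its transfer matrix up to $o(1)$, regardless of sign changes of $V$. The estimate holds in a complex strip, so the derivatives are controlled by Cauchy's inequalities. Comparing a characteristic determinant with an exponential sum is a classical method for first order systems; see \cite{BiLa}, and \cite{LuMa} for strip estimates of Riemann--Lebesgue type. Proposition \ref{prop:transfer} is a version in which the weight $V$ may be rough, may change sign, and need not be bounded away from zero.

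The second is the treatment of $\phi$. In \cite[Section 5]{ELP} this requires a study of the turning points of $\cos x+\alpha\cos(\beta x)$ and of the spacing between its almost tangential zeros. Here the restrictions of this function to the intervals $[n\pi,(n+1)\pi]$ are placed in one compact family. This gives a two-sided bound for the perturbed count (Lemma \ref{lem:pert}) which covers all cases at once and can be averaged directly.

Three further ideas are taken from \cite{ELP}: counting zeros on intervals of length $\pi$ as a function of a phase, averaging over that phase, and using the second derivative near a tangential zero. In particular, Lemma \ref{lem:model} is a form of \cite[Lemma 5.6]{ELP}; we shorten its proof by inverting the term of larger amplitude, so that only one branch occurs. As noted in \cite{ELP}, the case $\phi\equiv0$, $\beta\notin\Q$ of Theorem \ref{thm:trig} is due to Stein \cite{St}.

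\subsection{Organisation of the paper}

Section \ref{sec:main} deduces Theorem \ref{thm:main} from Theorem \ref{thm:trig}, and Section \ref{sec:trig} proves Theorem \ref{thm:trig}. No result of \cite{ELP} is used. The closing remarks of these sections record by-products and are not needed for the proofs.

\section{Main arguments}\label{sec:main}

\subsection{The transfer matrix}

In terms of $u=(\psi_1+\psi_2,\ \psi_2-\psi_1)^{\mathsf T}$ the equation $\T_{\gamma V}\psi=0$ reads
\begin{equation}\label{eq:ode}
u'=(k\sigma+\gamma VJ)u,\qquad
\sigma=\begin{pmatrix}1&0\\0&-1\end{pmatrix},\quad
J=\begin{pmatrix}0&-1\\1&0\end{pmatrix}.
\end{equation}
We have $\sigma J=-J\sigma$, $J^2=-\Id$ and
\[
\er^{zJ}=\begin{pmatrix}\cos z&-\sin z\\ \sin z&\cos z\end{pmatrix},\qquad \|\er^{zJ}\|=\er^{|\Im z|}.
\]
Let $x\mapsto M_{a,x}(\gamma)$ be the matrix solution of \eqref{eq:ode} which equals $\Id$ at $x=a$. By Picard iteration it is entire in $\gamma$, and real for real $\gamma$.

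\begin{lemma}\label{lem:D}
Let $V$ vanish outside $[a,b]$, and let $D(\gamma)$ be the upper left entry of $M_{a,b}(\gamma)$. Then $\Sigma_V$ is the zero set of $D$. This set is discrete and symmetric about $0$.
\end{lemma}

\begin{proof}
The operator $\T_0:H^1\to L^2$ is invertible, and $\T_0^{-1}$ is a Fourier multiplier whose symbol has norm $(\xi^2+k^2)^{-1/2}\in L^2(\R)$. Hence $V\T_0^{-1}$ is Hilbert--Schmidt. Since $\T_{\gamma V}=(\Id+\gamma V\T_0^{-1})\T_0$, the Fredholm alternative shows that $\gamma\in\Sigma_V$ iff \eqref{eq:ode} has a non-zero solution in $H^1$.

On each side of $[a,b]$ a solution has the form $(C_1\er^{kx},C_2\er^{-kx})^{\mathsf T}$. It therefore lies in $H^1$ iff $u_2(a)=0$ and $u_1(b)=0$. A non-zero solution with these properties exists iff $D(\gamma)=0$.

Finally, $D$ is entire with $D(0)=\er^{k(b-a)}\ne0$, and $D$ is even because $M_{a,b}(-\gamma)=\sigma M_{a,b}(\gamma)\sigma$.
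\end{proof}

\subsection{Intervals without gaps}

Let $S=\{\gamma\in\C:|\Im\gamma|\le1\}$. The next result says that, for large $\gamma\in S$, the term $k\sigma$ in \eqref{eq:ode} can be ignored wherever the potential is present.

\begin{proposition}\label{prop:transfer}
Suppose $V\ne0$ almost everywhere on $[a,b]$, and let $v=\int_a^bV(x)\dr x$. Then
\[
M_{a,b}(\gamma)=\er^{\gamma vJ}+o(1)\qquad\text{as $|\gamma|\to\infty$, $\gamma\in S$.}
\]
\end{proposition}

\begin{proof}
Put $W(x)=\int_a^xV(t)\dr t$ and $Y(x)=\er^{-\gamma W(x)J}M_{a,x}(\gamma)$. Then
\[
Y'=BY,\quad Y(a)=\Id,\qquad\text{where } B=k\,\er^{-2\gamma WJ}\sigma .
\]
The matrix $B$ is bounded uniformly in $x\in[a,b]$ and $\gamma\in S$. By Gronwall's inequality, so are $Y$ and $Y'$. Moreover $VB=\frac1{2\gamma}JB'$. For any $g\in C_0^\infty(a,b)$ we write $1=(1-gV)+gV$ and integrate by parts:
\[
Y(b)-\Id=\int_a^bBY\dr x=\int_a^b(1-gV)BY\dr x-\frac1{2\gamma}\,J\int_a^bB\,(gY)'\dr x .
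\]
Consequently
\[
\limsup_{|\gamma|\to\infty,\ \gamma\in S}\|Y(b)-\Id\|\le C\,\|1-gV\|_{L^2(a,b)},
\]
with $C$ independent of $g$. The functions $gV$ are dense in $L^2(a,b)$: if $h$ is orthogonal to all of them, then $hV=0$ almost everywhere, and so $h=0$. The right hand side can thus be made arbitrarily small, and $Y(b)\to\Id$. It remains to multiply by $\er^{\gamma vJ}$, which is bounded on $S$.
\end{proof}

\subsection{One gap}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $d=a_2-b_1$. The transfer matrix across the gap is $\diag(\er^{kd},\er^{-kd})$, so Proposition \ref{prop:transfer} gives
\[
M_{a_1,b_2}(\gamma)=\er^{\gamma v_2J}\diag(\er^{kd},\er^{-kd})\,\er^{\gamma v_1J}+o(1)
\]
as $|\gamma|\to\infty$ in $S$. The upper left entry of the product is
\[
\er^{kd}\cos(v_1\gamma)\cos(v_2\gamma)-\er^{-kd}\sin(v_1\gamma)\sin(v_2\gamma).
\]
Therefore
\begin{equation}\label{eq:Dasym}
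\frac{D(\gamma)}{\cosh(kd)}=\cos((v_1+v_2)\gamma)+\alpha\cos((v_1-v_2)\gamma)+E(\gamma),
\end{equation}
where $E$ is entire, real on $\R$, and tends to $0$ at infinity in $S$. Cauchy's inequalities on discs of radius $1$ show that $E'$ and $E''$ tend to $0$ along $\R$.

With $x=|v_1+v_2|\gamma$ and $\phi(x)=E(\gamma)$, the equation $D(\gamma)=0$ becomes \eqref{eq:trig}. Lemma \ref{lem:D} and Theorem \ref{thm:trig} complete the proof.
\end{proof}

\begin{remark}
Two more results, \cite[Theorems 1.9 and 1.11]{ELP}, follow at once, again without bounded variation. If $V$ has one gap and $v_1+v_2=0$, then \eqref{eq:Dasym} is at least $1-\alpha+o(1)$ on $\R$, so $\Sigma_V\cap\R$ is finite. If $V$ is non-zero almost everywhere on an interval and vanishes outside it, then $D(\gamma)=\cos(v\gamma)+o(1)$ in $S$, where $v=\int_\R V$. This gives $\#(\Sigma_V\cap[0,R])=|v|R/\pi+O(1)$, directly when $v=0$ and by Theorem \ref{thm:trig} with $\alpha=0$ otherwise.
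\end{remark}

\section{Real zeros of the trigonometric equation}\label{sec:trig}

For $n\ge0$ let $N_n$ be the number of solutions of \eqref{eq:trig} in $[n\pi,(n+1)\pi)$. It is finite, since the solution set is closed and discrete. Put
\[
x_n=\bigl(n+\tfrac12\bigr)\pi,\qquad c_n=(1+\beta)x_n,\qquad I=\bigl[-\tfrac\pi2,\tfrac\pi2\bigr],
\]
and consider the family of functions
\[
F_c(y)=\sin y-\alpha\sin(\beta y+c),\qquad y\in I,
\]
which is $2\pi$-periodic in $c\in\R$. As $\cos x_n=0$ and $\sin x_n=(-1)^n$, we have
\begin{equation}\label{eq:window}
\cos x+\alpha\cos(\beta x)=(-1)^{n+1}F_{c_n}(y)\qquad\text{for } x=x_n+y.
\end{equation}
Set $\mu=\frac\pi2(\nu_{\alpha,\beta}-1)$ if $\alpha\beta>1$. If $\alpha\beta<1$ set $\mu=-1$; any negative number would do.

\subsection{The unperturbed function}

\begin{lemma}\label{lem:model}
All zeros of $F_c$ are interior to $I$ and are simple or double. The numbers of simple and of double zeros are, respectively,
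\[
Z_1=1+2\,\#\{j\in\Z:|c-2\pi j|<\mu\},\qquad Z_2=\#\{j\in\Z:|c-2\pi j|=\mu\}.
\]
\end{lemma}

\begin{proof}
Since $\alpha<1$ we have $F_c(-\frac\pi2)<0<F_c(\frac\pi2)$. The formulae $t=\beta y+c$ and $y=\arcsin(\alpha\sin t)$ give mutually inverse maps between the zeros of $F_c$ and the real solutions of
\[
G(t)=c,\qquad\text{where } G(t)=t-\beta\arcsin(\alpha\sin t).
\]
At corresponding points $\cos y>0$ and
\begin{equation}\label{eq:derivs}
F_c'(y)=G'(t)\cos y,\qquad F_c''(y)=\alpha(\beta^2-1)\sin t .
\end{equation}
Now $G'(t)=1-\alpha\beta\cos t\,(1-\alpha^2\sin^2t)^{-1/2}$, so
\begin{equation}\label{eq:sign}
G'(t)\le0\iff \cos t>0\ \text{ and }\ \alpha^2\beta^2\cos^2t+\alpha^2\sin^2t\ge1 .
\end{equation}
If $\alpha\beta<1$ this never happens. Then $F_c'>0$ at every zero, so there is exactly one zero and it is simple.

Let $\alpha\beta>1$, so that $\beta>1$. Define $\tau\in(0,\frac\pi2)$ by
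\[
\sin\tau=\frac{\sqrt{\alpha^2\beta^2-1}}{\alpha\sqrt{\beta^2-1}},\qquad
\cos\tau=\frac{\sqrt{1-\alpha^2}}{\alpha\sqrt{\beta^2-1}} .
\]
By \eqref{eq:sign}, $G'\le0$ precisely on the intervals $2\pi j+[-\tau,\tau]$, $j\in\Z$, and $G'=0$ precisely at their endpoints. By \eqref{eq:nu},
\[
-G(\tau)=\beta\arcsin(\alpha\sin\tau)+\arcsin(\cos\tau)-\frac\pi2=\mu .
\]
As $G$ is odd and $G(t+2\pi)=G(t)+2\pi$, it maps $2\pi j+[-\tau,\tau]$ bijectively onto $2\pi j+[-\mu,\mu]$; in particular $\mu>0$.

Thus $F_c$ has one zero with $F_c'<0$ for each $j$ with $|c-2\pi j|<\mu$, and one zero with $F_c'=0$ for each $j$ with $|c-2\pi j|=\mu$. The latter zeros are double by \eqref{eq:derivs}, since $\sin\tau\ne0$. At all other zeros $F_c'>0$. The simple zeros are exactly the sign changes of $F_c$, which starts negative and ends positive. Hence those with $F_c'>0$ outnumber those with $F_c'<0$ by one.
\end{proof}

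\subsection{Perturbations}

For $\rho\in\R$ define a $2\pi$-periodic step function by
\[
m_\rho(c)=1+2\,\#\{j\in\Z:|c-2\pi j|<\rho\}.
\]

\begin{lemma}\label{lem:pert}
Let $\epsilon>0$. For all sufficiently large $n$,
\begin{equation}\label{eq:sandwich}
m_{\mu-\epsilon}(c_n)\le N_n\le m_{\mu+\epsilon}(c_n).
\end{equation}
\end{lemma}

\begin{proof}
Otherwise \eqref{eq:sandwich} fails along a subsequence for which $c_n$ converges modulo $2\pi$ to some $c$. By \eqref{eq:window}, $N_n$ counts the zeros in $[-\frac\pi2,\frac\pi2)$ of
\[
h_n(y)=F_{c_n}(y)+(-1)^{n+1}\phi(x_n+y),
\]
and $h_n\to F_c$ in $C^2(I)$ along the subsequence.

Surround the zeros of $F_c$ by small disjoint open intervals, on which $F_c'$ (for a simple zero) or $F_c''$ (for a double zero) is bounded away from $0$. For large $n$ the function $h_n$ has no zeros outside these intervals. In an interval of the first kind it is strictly monotone and changes sign, so it has exactly one zero. In an interval of the second kind it has at most two, by Rolle's theorem. Once $c_n$ is at distance less than $\epsilon$ from $c$ modulo $2\pi$, Lemma \ref{lem:model} therefore gives
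\[
m_{\mu-\epsilon}(c_n)\le Z_1\le N_n\le Z_1+2Z_2\le m_{\mu+\epsilon}(c_n),
\]
a contradiction.
\end{proof}

\subsection{Averaging}

\begin{proof}[Proof of Theorem \ref{thm:trig}]
Since the counting function is monotone in $R$, it suffices to show that $\frac1L\sum_{n=0}^{L-1}N_n\to A(\alpha,\beta)$ as $L\to\infty$.

\smallskip\noindent
\emph{Case $\alpha\beta<1$.} Lemma \ref{lem:pert} with $\epsilon<1$ gives $N_n=1$ for all large $n$.

\smallskip\noindent
\emph{Case $\alpha\beta>1$, $\beta\notin\Q$.} The $c_n$ form an arithmetic progression whose step $(1+\beta)\pi$ is an irrational multiple of $2\pi$. By Weyl's equidistribution theorem \cite[Chapter 4]{StSh}, the averages of a $2\pi$-periodic Riemann integrable function along such a progression converge to its mean value. So, for $\rho>0$,
\[
\frac1L\sum_{n=0}^{L-1}m_\rho(c_n)\longrightarrow\frac1{2\pi}\int_0^{2\pi}m_\rho(c)\dr c=1+\frac{2\rho}\pi .
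\]
Averaging \eqref{eq:sandwich} and letting $\epsilon\to0$, we obtain the limit $1+2\mu/\pi=\nu_{\alpha,\beta}$.

\smallskip\noindent
\emph{Case $\alpha\beta>1$, $\beta\in\Q$.} Write $p=p_\beta$, $q=q_\beta$ and
\[
r=\frac{p+q}2,\qquad s=\frac{p+q\nu_{\alpha,\beta}}4,\qquad\text{so that}\quad \frac{q\mu}{2\pi}=s-\frac r2>0 .
\]
The number $r$ is an integer coprime to $q$. Indeed, $\gcd(r,q)$ divides $\gcd(p,q)$, which is $1$ or $2$, and in the second case $r$ is odd. We have
\[
c_n-2\pi j=\frac{2\pi}q\Bigl(\ell-\frac r2\Bigr),\qquad \ell=r(n+1)-qj,
\]
and $(n,j)\mapsto\ell$ is a bijection from $\{0,\dots,q-1\}\times\Z$ onto $\Z$. Hence the sequence $m_\rho(c_n)$ has period $q$ and mean value
\begin{equation}\label{eq:mean}
1+\frac2q\,\#\Bigl\{\ell\in\Z:\Bigl|\ell-\frac r2\Bigr|<\frac{q\rho}{2\pi}\Bigr\}.
\end{equation}
For $\rho=\mu$ the condition on $\ell$ is $r-s<\ell<s$. Admissibility says that $s\notin\Z$. So there are $2\lfloor s\rfloor-r+1$ such integers, and this number is unchanged if $\mu$ is replaced by $\mu\pm\epsilon$ with $\epsilon$ small. Both bounds in \eqref{eq:sandwich} then have mean value
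\[
1+\frac2q\bigl(2\lfloor s\rfloor-r+1\bigr)=\frac{4\lfloor s\rfloor-p+2}q=A(\alpha,\beta).\qedhere
\]
\end{proof}

\begin{remark}
Lemma \ref{lem:pert} does not use the arithmetic part of admissibility, so it also gives information in the excluded case $s\in\Z$. There the count in \eqref{eq:mean} is $2s-r\pm1$ for $\rho=\mu\pm\epsilon$ with $\epsilon$ small. The lower and upper limits of $\frac1L\sum_{n<L}N_n$ therefore lie between $\nu_{\alpha,\beta}-2/q_\beta$ and $\nu_{\alpha,\beta}+2/q_\beta$.
\end{remark}

\end{document}
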